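\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\renewcommand\phi\varphi
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\CC{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\TT{\mathbb T}
\newcommand\bW{\mathbf W}
\newcommand\bL{\mathbf L}
\newcommand\bu{\mathbf u}
\newcommand\bd{\mathbf d}
\newcommand\bmm{\mathbf m}
\newcommand\cA{\mathcal A}
\newcommand\cG{\mathcal G}
\newcommand\cN{\mathcal N}
\newcommand\cQ{\mathcal Q}
\newcommand\cR{\mathcal R}
\newcommand\cU{\mathcal U}
\newcommand\E{\mathrm E}
\DeclareMathOperator{\meas}{meas}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmS}{Theorem S}
\numberwithin{equation}{section}

\begin{document}
\title[Exact thresholds for joint equidistribution]{Exact thresholds for the joint distribution in residue classes of polynomially-defined multiplicative functions}
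\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $K$ multiplicative functions defined by multiplicatively independent polynomials of total degree $D$. Singha Roy proved that Narkiewicz's criterion for their joint weak equidistribution holds uniformly for moduli $q$ up to any fixed power of $\log x$, under a hypothesis on invariant factors, if the inputs have enough prime factors exceeding $q$. In the basic case he needs $KD+1$ such factors, or $2K+1$ when $q$ is squarefree. We show that $\binom{K+1}2+\nu+1$ factors suffice, where $\nu$ is the largest order of vanishing of an explicit Wronskian. This is the exact threshold for every family whose invariant factors are trivial. For squarefree moduli we show that the optimal number is $2K$, and we remove a nonsquarefullness hypothesis, answering two questions of Singha Roy. For instance, the pair $(\phi,\sigma)$ needs exactly four large prime factors, whether or not $q$ is required to be squarefree. The proofs combine $\ell$-adic stationary phase with the geometry of a polynomial curve in a torus.
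\end{abstract}
\maketitle

\section{Introduction}
Let $f_1,\dots,f_K$ be integer-valued multiplicative functions with product $f$. They are called \textsf{jointly weakly equidistributed} modulo $q$ if $f(n)$ is coprime to $q$ infinitely often and
\begin{equation}\label{eq:wud}
\#\{n\le x:(\forall i)\ f_i(n)\equiv a_i \bmod q\}\sim\frac1{\phi(q)^K}\#\{n\le x:(f(n),q)=1\}
\end{equation}
for all reduced classes $a_1,\dots,a_K$. The notion is due to Narkiewicz \cite{N67,N82}, who found a criterion for it when $q$ is fixed and the $f_i$ are given by polynomials at the first few powers of the primes. For example, $\phi$ and $\sigma$ have this property exactly when $(q,6)=1$ \cite{N81}.

Moduli growing with $x$ were considered by Lebowitz-Lockard, Pollack and Singha Roy \cite{LPR}, and by Pollack and Singha Roy \cite{PSR22,PSR23}. In the range $q\le(\log x)^{K_0}$ the relation \eqref{eq:wud} usually breaks down, because inputs with few large prime factors pile up in special classes. The remedy found in \cite{PSR23} is to keep only those $n$ which have at least $R$ prime factors exceeding $q$. For one function defined by a separable polynomial of degree $D$, and $q$ free of small primes, that paper obtains $R=D+2$, and $R=2$ for squarefree $q$.

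Singha Roy \cite{SR} extended this to the full setting of Narkiewicz's criterion. When the distribution is governed by the values $f_i(p)$, he obtains $R=KD+1$, where $D$ is the total degree, and $R=2K+1$ for squarefree $q$. He shows that $2K-1$ is too small in general. In \cite[\S14]{SR} he asks whether the truth for squarefree moduli is $2K$ or $2K+1$, and whether a nonsquarefullness condition in a companion statement can be weakened. (For additive functions he obtains the analogue of $2K$ in \cite{SRadd}.)

We determine the least admissible $R$ for each individual family with trivial invariant factors. It turns out to be governed by the inflection points of the curve traced by the logarithms of the defining polynomials, rather than by the degrees. We also answer both questions: the value for squarefree moduli is $2K$, and the nonsquarefullness condition can be dropped.

We take the main term from \cite{SR}. What remains is to decide how strongly a product of $r$ values of the defining polynomials can concentrate modulo a prime power $\ell^e$. Bounds of the right order of magnitude are not enough, since an excess factor of $2$ at many primes $\ell\mid q$ already destroys equidistribution. Moments of character sums, treated much as in Tarry's problem, bring us to the threshold but lose a constant there. To remove it we use an asymmetry of polynomials. They have a single pole, and for $K\ge2$ some root has a vector of multiplicities that is not proportional to the vector of degrees.

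\section{The setting and the main results}
We work in the setting of \cite{SR}. Fix integers $K,k\ge1$ and constants $K_0,B_0>0$. Let $f_1,\dots,f_K\colon\mathbb N\to\Z$ be multiplicative, with $f_i(p^v)=W_{i,v}(p)$ for all primes $p$ and $1\le v\le k$, where $W_{i,v}\in\Z[T]$. Put
\[
W_i=W_{i,k},\qquad \bW=(W_1,\dots,W_K),\qquad W=W_1\cdots W_K,\qquad D=\deg W .
\]
We assume that $D\ge2$ and that the $W_i$ are \textsf{multiplicatively independent}: no product $\prod W_i^{n_i}$ with $(n_i)\in\Z^K\setminus\{0\}$ is constant.

Let $U_q=(\Z/q\Z)^\times$ and $R_v(q)=\{u\in U_q:\prod_iW_{i,v}(u)\in U_q\}$, and put $\alpha(q)=\#R_k(q)/\phi(q)$. The modulus $q$ is \textsf{$k$-admissible} if $k$ is the least $v$ with $R_v(q)\neq\emptyset$. Narkiewicz's set $\cQ$ consists of the $k$-admissible $q$ with the following property: for each nontrivial character $\chi$ of $U_q^K$ equal to $1$ on $\bW(R_k(q))$, some prime $p$ has $\sum_{j\ge0}\chi(f_1(p^j),\dots,f_K(p^j))p^{-j/k}=0$. Here $\chi$ is extended by zero.

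Factor the $W_i$ into powers of primitive irreducibles, up to constants, and let $\beta\ge1$ be the last invariant factor of the matrix of exponents. Thus $\beta=1$ if $W$ is separable. We call $q$ \textsf{permissible} if
\[
q\le(\log x)^{K_0},\qquad q\in\cQ,\qquad (\ell-1,\beta)=1\ \text{ for all primes }\ell\mid q\text{ with }\ell>B_0 .
\]
Let $P_R(n)$ be the $R$-th largest prime factor of $n$, counted with multiplicity, or $1$ if there is none. Let $n_k$ be the product of $p^{v/k}$ over the $p^v\parallel n$ with $k\mid v$, so that $n_1=n$. With $\cN=\#\{n\le x:(f(n),q)=1\}$, we study the assertions
\begin{align}
\#\{n\le x:P_R(n)>q,\ (\forall i)\ f_i(n)\equiv a_i\bmod q\}&\sim\cN/\phi(q)^K,\tag{$\E_R$}\\
\#\{n\le x:P_R(n_k)>q,\ (\forall i)\ f_i(n)\equiv a_i\bmod q\}&\sim\cN/\phi(q)^K.\tag{$\E'_R$}
\end{align}
They coincide when $k=1$. Such an assertion \textsf{holds} if, for every $K_0$, it is valid as $x\to\infty$ uniformly in permissible $q$ and $(a_i)\in U_q^K$. Summing over $(a_i)$ then shows that the restriction keeps almost all of the $n$ counted by $\cN$. The assertion \textsf{fails} if, for some $K_0$, the ratio of the left side to the right is unbounded. In that case it also fails for all smaller $R$.

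We use the following results from \cite[\S2, Theorem 2.2(b) and Proposition 3.1]{SR}.
\begin{thmS}
The assertion $\E'_{KD+1}$ holds. Moreover, uniformly in $k$-admissible $q\le(\log x)^{K_0}$, we have $\alpha(q)\gg(\log_2 3q)^{-D}$ and
\begin{equation}\label{eq:N}
\cN=\frac{x^{1/k}}{(\log x)^{1-\alpha(q)}}\exp\big(O((\log_3x)^{O(1)})\big).
\end{equation}
\end{thmS}

We now define the invariants in our results. Let
\[
\bL=(W_1'/W_1,\dots,W_K'/W_K),\qquad \cU=\{\xi\in\CC:\xi W(\xi)\ne0\}.
\]
Taking residues shows that the entries of $\bL$ are linearly independent over $\CC$. So at each $\xi\in\cU$ the functions $c\cdot\bL$, for $c\in\CC^K\setminus\{0\}$, have exactly $K$ different orders of vanishing. Write these as $\mu_1(\xi)-1<\dots<\mu_K(\xi)-1$, and put
\[
A=\max_{\xi\in\cU}\big(\mu_1(\xi)+\dots+\mu_K(\xi)\big),\qquad \mu=\max_{\xi\in\cU}\mu_1(\xi).
\]
Equivalently, $A=\binom{K+1}2+\nu$, where $\nu\ge0$ is the largest order of vanishing on $\cU$ of the Wronskian of $W_1'/W_1,\dots,W_K'/W_K$.

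To prove optimality we need a supply of permissible moduli. For those statements only, we assume:
\begin{itemize}
\item[(H)] $\beta=1$, and $\bW(R_k(q_0))$ generates $U_{q_0}^K$ for some $k$-admissible $q_0$.
\end{itemize}
When $k=1$ we may take $q_0=1$, so that (H) only says $\beta=1$.

\begin{thm}\label{thm:main}
The assertion $\E'_{A+1}$ holds. Under \textup{(H)}, the assertion $\E'_A$ fails, whatever the values of the $f_i$ at higher prime powers.
\end{thm}

To compare this with Theorem S, order the $W_i$ by increasing degree. A nonzero combination of the first $j$ entries of $\bL$ has a numerator of degree less than $\deg(W_1\cdots W_j)\le jD/K$. Hence $\mu_j(\xi)\le jD/K$, and
\[
\binom{K+1}2\le A\le\frac{(K+1)D}2\le KD .
\]
If the Wronskian has only simple zeros, then $\binom{K+1}2+2$ large prime factors suffice, however large the degrees are.

For $k\ge2$, the assertion $\E_R$ meets a second obstruction, which comes from $(k+1)$-th powers of primes. Say that $\bW$ has a \textsf{twin} if there are distinct $\xi,\xi'\in\cU$ with $\mu_1(\xi)=\mu_1(\xi')=\mu$ and $\bW(\xi)=\bW(\xi')$. Let $t_0$ be the largest integer with
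\[
t_0\le k(K-1/\mu)\ \text{ if there is a twin},\qquad t_0<k(K-1/\mu)\ \text{ otherwise}.
\]
Put $t_1=t_0+1$ if there is no twin and $\mu\in\{1,k\}$, and $t_1=t_0$ in all other cases.

\begin{thm}\label{thm:k}
The assertion $\E_R$ holds for $R>\max\{kA,\ k+(k+1)t_1\}$. Under \textup{(H)}, it fails for $R=kA$. It also fails for $R=k+(k+1)t_0$ if $f_i(p^{k+1})=1$ for all $i$ and $p$.
\end{thm}

So if $t_1=t_0$, or if the maximum equals $kA$, we obtain the least $R$ that works for all functions with the given defining polynomials. Otherwise we determine it to within $k+1$. Our value never exceeds that of \cite[Theorem 2.2(a)]{SR}, which is $k(KD+1)$ for $k<D$ and the least integer above $k+k(k+1)(K-1/D)$ for $k\ge D$.

For squarefree moduli the relevant objects are the maps
\[
\Phi_r(u_1,\dots,u_r)=\bW(u_1)\cdots\bW(u_r),
\]
where vectors are multiplied coordinatewise.

\begin{thm}\label{thm:sqfree}
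Restrict to squarefree moduli.
\begin{enumerate}
\item[\textbf{(a)}] The assertions $\E'_{2K}$ and $\E_{k(Kk+K-k)+1}$ hold.
\item[\textbf{(b)}] If, for each $0\le j<K$, every fibre of $\Phi_{2j+1}$ on $\cU^{2j+1}$ has at most one irreducible component of dimension $j$, then $\E'_{2K-1}$ holds.
\item[\textbf{(c)}] Assume \textup{(H)}. Each of the following fails for suitable values of $f_i(p^v)$, $v>k$: the assertion $\E'_{2K-2}$ if $K\ge2$; the assertion $\E'_{2K-1}$ if the condition in \textup{(b)} is violated; and $\E_{k(Kk+K-k)}$ if $\bW$ is not injective on $\cU$.
\end{enumerate}
\end{thm}

Part (a) answers the two questions from \cite{SR}. In Theorem 2.3 of that paper, $\E'_{2K}$ is proved only for $K=1$ with $W$ not squarefull, and for $k\ge2$ the second assertion requires that some $W_i$ is not squarefull.

Our estimates also give a result for unrestricted inputs. In \cite[Theorem 2.1(iii)]{SR}, the least degree of the $W_i$ may be replaced by $\mu$, which is never larger.

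\begin{thm}\label{thm:unres}
Suppose $(K,\mu)\ne(1,1)$ and fix $\epsilon\in(0,1)$. Then \eqref{eq:wud} holds uniformly for permissible $q$ with $q^{K-1/\mu}\le(\log x)^{(1-\epsilon)\alpha(q)}$. Under \textup{(H)}, this is false with $1+\epsilon$ in place of $1-\epsilon$.
\end{thm}

As an application, take $(\phi,\sigma)$. Here $k=1$, the Wronskian is $2/(T^2-1)^2$, and $A=3$. The next corollary improves the condition $P_5(n)>q$ of \cite{SR}.

\begin{cor}\label{cor:phisigma}
On inputs with $P_4(n)>q$, the functions $\phi$ and $\sigma$ are jointly weakly equidistributed, uniformly for $q\le(\log x)^{K_0}$ coprime to $6$. For large $K_0$ this is false with $P_3(n)>q$, even for squarefree $q$.
\end{cor}

For $\sigma_s(n)=\sum_{d\mid n}d^s$ with $s\ge2$ we have $W=1+T^s+\dots+T^{ks}$. The nonzero roots of $W'$ are simple, and there are none if $k=1$. So the condition $P_{ks+1}(n_k)>q$ of Theorem S becomes $P_2(n)>q$ for $k=1$ and $P_3(n_k)>q$ for $k\ge2$.

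\subsection*{Notation and conventions}
The letters $p,P,\ell$ denote primes, and $\log_j$ is the $j$-fold iterated logarithm. Implied constants, and the meaning of ``large $\ell$'', may depend on the polynomials and on all fixed parameters, but never on $\ell$ or its exponent. The letter $\delta$ denotes a positive constant that may change from line to line. A prime $\ell$ is \textsf{allowed} if $R_k(\ell)\neq\emptyset$ and either $\ell\le B_0$ or $(\ell-1,\beta)=1$.

\section{Technical preparation: Inputs with few large prime factors}
For $r\ge1$ and $R_k(q)\ne\emptyset$, define
\[
\rho_r(q)=\frac{\phi(q)^K}{(\#R_k(q))^r}\max_{w\in U_q^K}\#\{\mathbf v\in R_k(q)^r:\Phi_r(\mathbf v)\equiv w\bmod q\}.
\]
This is multiplicative in $q$, and $1\le\rho_{r+1}(q)\le\rho_r(q)\le q^K$. We call a pair $(r,s)$ \textsf{harmless} if
\begin{equation}\label{eq:harmless}
\rho_r(\ell^e)\le\ell^{es}\big(1+O(e^{O(1)}\ell^{-\delta})\big)
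\end{equation}
for all allowed $\ell$ and all $e\ge1$. It is \textsf{harmless at primes} if this holds for $e=1$. Pairs with $s\ge K$ are trivially harmless. Put
\[
r(n)=\#\{p>q:p^k\parallel n\},\qquad t(n)=\sum_{p>q,\ p^v\parallel n,\ v>k}(v-k).
\]
The following lemma is a variant of the arguments in \cite[\S9]{SR}.

\begin{lem}\label{lem:anatomy}
Fix integers $r,t\ge0$. Uniformly in permissible $q$ and $(a_i)\in U_q^K$, the number of $n\le x$ with $r(n)=r$, $t(n)\ge t$ and all $f_i(n)\equiv a_i\pmod q$ is
\begin{equation}\label{eq:anatomy}
\ll\frac{x^{1/k}(\log_2x)^{O(1)}}{\phi(q)^K\log x}\big(1+\rho_r(q)q^{-t/k}\big),
\end{equation}
where $\rho_0$ is read as $0$. This is $o(\cN/\phi(q)^K)$ if $r=0$, if $(r,t/k)$ is harmless, or if $(r,t/k)$ is harmless at primes and $q$ is squarefree.
\end{lem}
\begin{proof}
We may assume $q\ge2$, the case $q=1$ being the same with $z=1$ below. For each $v<k$ fix a prime $\ell_v\mid q$ with $R_v(\ell_v)=\emptyset$. If $(f(n),q)=1$ and $p^v\parallel n$, then $p=\ell_v$. So we can write $n=mh(P_1\cdots P_r)^k$ with pairwise coprime factors, where
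\begin{itemize}
\item $m$ is $q$-smooth, and $k$-full apart from the primes $\ell_v$;
\item $h$ is $(k+1)$-full, composed of primes exceeding $q$, and $t(h)\ge t$;
\item $P_1>\dots>P_r>q$.
\end{itemize}
Let $\eta=1/\log_2x$. Since $q^\eta\ll1$, Euler products give $\sum_m m^{\eta-1/k}\ll(\log_2x)^{O(1)}$ and $\sum_hh^{\eta-1/k}\ll1$. By Rankin's trick, the $n$ with $mh>x^{1/2}$, and those with $r=0$, number $\ll x^{1/k-\eta/2}(\log_2x)^{O(1)}$. This is acceptable.

Now fix $m,h$ with $mh\le x^{1/2}$, and let $r\ge1$. The congruences confine $(P_1,\dots,P_r)$ to at most $\rho_r(q)\phi(q)^{r-K}$ classes modulo $q$. With $X=(x/mh)^{1/k}$, we have $X/(P_2\cdots P_r)\ge X^{1/r}$. Apply the Brun--Titchmarsh inequality to $P_1$, and its consequence $\sum_{q<P\le x,\ P\equiv v}1/P\ll\log_2x/\phi(q)$ to the other primes. Each class then contributes $\ll X(\log_2x)^{r-1}/(\phi(q)^r\log x)$. With $z=(q/2)^{1/k}$,
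\[
\sum_hh^{-1/k}\le z^{-t}\prod_{p>q}\Big(1+\sum_{j\ge1}z^jp^{-1-j/k}\Big)\ll q^{-t/k}.
\]
Summing over $m$ and $h$ gives \eqref{eq:anatomy}.

In \eqref{eq:harmless}, the logarithm of the bracket is $\ll e^{1/2}\ell^{-\delta}$ for a smaller $\delta<1/2$. By Cauchy--Schwarz, $\sum_{\ell^e\parallel q}e^{1/2}\ell^{-\delta}\ll(\log q)^{1-\delta}$. So in the harmless cases $\rho_r(q)q^{-t/k}\le\exp(O((\log_2x)^{1-\delta}))$. Since $\alpha(q)\log_2x\gg\log_2x/(\log_3x)^D$, the last assertion follows from \eqref{eq:N}.
\end{proof}

\section{Counting points on varieties: Prime moduli}
\begin{prop}\label{prop:prime}
Uniformly in allowed primes $\ell$,
\[
\rho_r(\ell)\ll\ell^{K-(r+1)/2}\quad(1\le r<2K),\qquad \rho_r(\ell)\le1+O(\ell^{-1/2})\quad(r\ge2K).
\]
In particular, $(r,K-y)$ is harmless at primes whenever $y\le K$ and $r\ge2y$.
\end{prop}

For $r\le2K$ this gains a factor $\ell^{1/2}$ over a termwise application of Weil's bound. General results on the fibres of high convolution powers of a morphism are due to Glazer and Hendel \cite{GH}; see \cite{CGH} for the corresponding point counts. Here we need the precise power $2K$.

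We work over $\CC$ and transfer to $\F_\ell$ by two standard facts. First, in a family of finite type over $\Z$, the number and the dimensions of the geometric components of the fibres are constructible functions on the base \cite[\S9]{EGA}. So a bound on them that holds for all complex fibres holds for all fibres in large characteristic. Second, by Lang and Weil \cite{LW}, a variety over $\F_\ell$ of bounded complexity and dimension at most $d$ has $O(\ell^d)$ points. It has $j\ell^d+O(\ell^{d-1/2})$ points if it has exactly $j$ geometric components of dimension $d$, all defined over $\F_\ell$.

Let $C=\{u\in\CC:W(u)\ne0\}$ and $\TT=(\CC^\times)^K$. For $w\in\TT$ let $F_{r,w}=\Phi_r^{-1}(w)\subset C^r$. For a root $\theta$ of $W$, let $\bmm_\theta$ be the vector of its multiplicities in the $W_i$, and put $\bd=(\deg W_i)_i$. Then
\[
\bL=\sum_\theta\frac{\bmm_\theta}{T-\theta},\qquad \bd=\sum_\theta\bmm_\theta .
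\]
The $\bmm_\theta$ span $\CC^K$. So if $K\ge2$, one of them is not proportional to $\bd$. Put $\bL_i=\bL^{(i-1)}/(i-1)!$, and define
\[
\Sigma_h(w)=\{(\bu,c)\in F_{r,w}\times(\CC^K\setminus\{0\}):\ c\cdot\bL_i(u_j)=0\text{ for all }i\le h,\ j\le r\}.
\]
The next lemma is the source of our gain, both here and for prime powers.

\begin{lem}\label{lem:key}
Let $1\le h<K$. If $Z\subset\Sigma_h(w)$ is an irreducible subvariety on which $\bu$ is not constant, then $\dim Z\le K-h$.
\end{lem}
\begin{proof}
Suppose that $\dim Z\ge K-h+1$ and that $u_1$ is nonconstant. Let $F=\CC(Z)$. Each $u_j$ is a zero of $c\cdot\bL$, so $F$ is algebraic over $\CC(c)$. Fix $\theta$ with $\bmm_\theta$ not proportional to $\bd$. Note that $\prod_jW(u_j)$ is a nonzero constant.

\textit{Case $h=1$.} The $c_i$ are then algebraically independent. Write $(c\cdot\bL)\prod_{\theta'}(T-\theta')=G(T)Q_c(T)$, where $G\in\CC[T]$ is monic and $Q_c=\sum c_iQ_i$ with $\gcd(Q_1,\dots,Q_K)=1$. By Gauss's lemma, $Q_c$ is irreducible over $\CC(c)$. It has $u_1$ as a root and leading coefficient $c\cdot\bd$, and $Q_c(\theta)$ is a nonzero constant multiple of $c\cdot\bmm_\theta$.

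Every $u_j$ is integral over the integrally closed ring $\mathcal O=\CC[c,1/(c\cdot\bd)]$. As $u_1-\theta$ divides the constant $\prod_jW(u_j)$, its inverse is integral too. So its norm from $\CC(c,u_1)$ is a unit of $\mathcal O$. But this norm is a constant multiple of $(c\cdot\bmm_\theta)/(c\cdot\bd)$, a contradiction.

\textit{Case $h\ge2$.} For nonconstant $u_j$, the vectors $\bL_1(u_j),\dots,\bL_K(u_j)$ form a basis of $F^K$. Let $O_i(u_j)$ be the span of the first $i$ of them. As $\partial$ runs over the derivations of $F/\CC$, the vectors $\partial c$ span a space of dimension $\dim Z\ge K-h+1$. Differentiating $c\cdot\bL_i(u_j)=0$ for $i<h$ shows that they annihilate $O_{h-1}(u_j)$. So $O_{h-1}(u_j)$ is their full annihilator, and does not depend on $j$. For $i<K$ we have
\[
O_{i-1}(u_j)=\{s\in O_i(u_j):\partial s\in O_i(u_j)\text{ for all }\partial\}.
\]
By descent on $i$, the vectors $\bL(u_j)$ with $u_j$ nonconstant are all proportional.

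Take a place of $F/\CC$ sending $u_1$ to $\theta$. Since $\prod_jW(u_j)$ is a nonzero constant, it sends some $u_j$ to $\infty$. The morphism $\mathbb P^1\to\mathbb P^{K-1}$ defined by $\bL$ maps $\theta$ to $[\bmm_\theta]$ and $\infty$ to $[\bd]$. These two points must therefore coincide, a contradiction.
\end{proof}

\begin{lem}\label{lem:dim}
For all $w\in\TT$ we have $\dim F_{r,w}\le\max\{r-K,(r-1)/2\}$.
\end{lem}
\begin{proof}
This is clear for $K=1$. Let $K\ge2$, and take a component of dimension $d\ge1$ with $d>r-K$. Over its function field, the relations $\sum_j(\partial u_j)\bL(u_j)=0$ show that the $\bL(u_j)$ span a space of dimension at most $r-d<K$. Adjoining the vectors $c$ that annihilate them gives a subvariety of $\Sigma_1(w)$ of dimension at least $d+K-(r-d)$. Lemma \ref{lem:key} gives $2d\le r-1$.
\end{proof}

When $\beta=1$ and $\ell$ is large, $\prod W_i^{n_i}$ is a constant times an $(\ell-1)$-th power in $\F_\ell[T]$ only if $\ell-1$ divides every $n_i$. So Weil's bound \cite[Corollary 2.3]{Wan} gives
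\begin{equation}\label{eq:weil}
\sum_{u\in\F_\ell}\chi(\bW(u))\ll\ell^{1/2}\quad\text{for every nontrivial character $\chi$ of $U_\ell^K$}.
\end{equation}

\begin{lem}\label{lem:irred}
If $\beta=1$, then $F_{2K,w}$ is irreducible for every $w\in\TT$.
\end{lem}
\begin{proof}
For $K=1$ we argue as in Ehrenfeucht's irreducibility criterion \cite{Eh}. The polynomial $W(X)W(Y)-w$ has no nonconstant factor in $\CC[Y]$, as one sees by putting $X=\theta$. Consider a monic factor of degree $d$ of $W(X)-w/W(Y)$ over $\CC(Y)$. Above $Y=\theta$, each of its roots has valuation $-m_\theta/D$, where $m_\theta$ is the multiplicity of $\theta$. Its constant term shows that $D\mid dm_\theta$. The $m_\theta$ have greatest common divisor $\beta=1$, so $D\mid d$, as required.

Now let $K\ge2$ and $\Phi=\Phi_K$. In logarithmic coordinates its Jacobian is $\det(\bL(u_j))_j$, which is not identically zero. So $\Phi$ is dominant and generically finite. Put $N=(\deg\Phi)!$ and $\lambda(t)=t^{N\bd}\in\TT$. Let $\Delta\subsetneq\TT$ be the Zariski closure of the set of critical values of $\Phi$. We view $F_{2K,w}$ as the fibre product of $\Phi$ and $w/\Phi$, and use the classical device of separating their branch loci.

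\textit{Step 1: $\Phi$ is proper outside a subvariety $\Pi\subsetneq\TT$ that is stable under $\lambda(\CC^\times)$.}
Suppose that a sequence $\bu$ leaves every compact subset of $C^K$ while $\Phi(\bu)\to z\in\TT$. Pass to a subsequence on which $u_j\to\theta_j$, a root of $W$ or $\infty$, for $j$ in a nonempty set $J$, while the other $u_j$ converge in $C$. Put $\bmm_\infty=-\bd$. For $j\in J$, the vector $\bW(u_j)$ is asymptotic to a constant vector times $\epsilon_j^{\bmm_{\theta_j}}$, where $\epsilon_j\to0$ is $u_j-\theta_j$ or $1/u_j$.

Hence $\sum_{j\in J}\bmm_{\theta_j}\log|\epsilon_j|$ is bounded, so the $\bmm_{\theta_j}$ are linearly dependent. Also some $\theta_j$ is $\infty$, since otherwise $\prod_jW(u_j)\to0$. The subtorus $\TT_J=\{\prod_{j\in J}t_j^{\bmm_{\theta_j}}\}$ therefore contains $\lambda(\CC^\times)$ and has dimension less than $\#J$. The point $z$ lies in a fixed translate of $\TT_J\cdot\Phi_{K-\#J}(C^{K-\#J})$, which has dimension less than $K$. Take for $\Pi$ the union of the closures of these finitely many sets.

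\textit{Step 2: $\dim(\Delta\cap w/\Delta)\le K-2$.}
Otherwise there is an irreducible $Z\subset F_{2K,w}$, consisting of pairs $(\bu,\bu')$ of critical points of $\Phi$, on which $z=\Phi(\bu)$ sweeps out a set of dimension $K-1\ge1$. Over $\CC(Z)$ the vectors
\[
\partial z/z=\sum_j(\partial u_j)\bL(u_j)=-\sum_j(\partial u_j')\bL(u_j')
\]
span a hyperplane. Neither the $\bL(u_j)$ nor the $\bL(u'_j)$ span the whole space, so all $2K$ vectors lie in this hyperplane. Its normal vectors give a subvariety of $\Sigma_1(w)$ of dimension at least $K$, contrary to Lemma \ref{lem:key}.

\textit{Step 3: the map $\Psi\colon C^K\times\CC^\times\to\TT$, $(\bu,t)\mapsto\Phi(\bu)/\lambda(t)$, has irreducible general fibre.}
Only $O(\ell^{K-1})$ characters of $U_\ell^K$ are trivial on $\lambda(\F_\ell^\times)$. By orthogonality and \eqref{eq:weil}, the number of pairs of $\F_\ell$-points with the same image under $\Psi$ is
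\[
\frac1{(\ell-1)^K}\sum_\chi\Big|\sum_u\chi(\bW(u))\Big|^{2K}\Big|\sum_t\chi(\lambda(t))\Big|^2=\ell^{K+2}+O(\ell^{K+1}).
\]
Apply Lang--Weil at primes that split completely in a field of definition of the components. It follows that the fibre square of $\Psi$ has only one component of dimension $K+2$. A reducible general fibre would give at least two, according as the two points lie on the same component of the fibre or not.

\textit{Step 4: exactly one component of $F_{2K,w}$ dominates $\TT$ through $\Phi(u_1,\dots,u_K)$.}
Off $\Delta\cup\Pi\cup w/\Delta\cup w/\Pi$, both $\Phi$ and $w/\Phi$ are finite coverings. We must show that monodromy is transitive on the product of their fibres. Pull them back along $t\mapsto z\lambda(t)$, for general $z$. By Steps 1 and 2, we obtain coverings of $\CC^\times\setminus S$ and $\CC^\times\setminus S'$, where $S$ and $S'$ are finite and disjoint. By Step 3, each covering is connected. By the choice of $N$, each has trivial monodromy around $0$. So the loops around the points of $S$ act transitively on the first fibre and trivially on the second, and the reverse holds for $S'$. This gives transitivity on the product.

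\textit{Step 5: conclusion.}
By Step 4 and symmetry, each $K$-element set $I\subset\{1,\dots,2K\}$ determines a unique component $Z_I$ on which $(u_i)_{i\in I}$ are algebraically independent. Every component has dimension $K$, by Lemma \ref{lem:dim} and Krull's theorem, and so is some $Z_I$. By uniqueness, $Z_I$ is stable under permutations of $I$.

On $Z_I$ the remaining $K$ coordinates also map dominantly to $\TT$, so $u_j$ is nonconstant for each $j\notin I$. By the exchange lemma, $Z_I=Z_{(I\setminus\{i\})\cup\{j\}}$ for some $i\in I$. By symmetry this holds for every $i\in I$. Hence all the $Z_I$ coincide.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:prime}]
We may assume that $\ell$ is large. The first bound follows from Lemma \ref{lem:dim} and Lang--Weil. For the second it suffices to take $r=2K$, and if $\beta=1$ it follows from Lemma \ref{lem:irred}.

In general, saturate the lattice spanned by the exponent vectors of the $W_i$. The saturation contains a primitive vector with positive entries, and hence has a basis of such vectors. This basis defines polynomials $H_1,\dots,H_K$ with trivial invariant factors, whose product has the same roots as $W$. Up to constants, $W_i=\prod_jH_j^{e_{ij}}$, and $\det(e_{ij})$ divides $\beta^K$. As $(\ell-1,\beta)=1$, this monomial map permutes $U_\ell^K$. So $\rho_r(\ell)$ is the same for both families.
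\end{proof}

\section{Counting solutions to congruences: Prime power moduli}
Let $\cA_\xi$ be the piecewise linear function on $[0,K]$ with $\cA_\xi(0)=0$ and slope $\mu_j(\xi)$ on $[j-1,j]$. Define $\cG$ in the same way with slope $j$, and put $\cA=\max_{\xi\in\cU}\cA_\xi$. Then $\cA_\xi(y)\ge\cG(y)\ge2y-1$ and $\cA(K)=A$.

\begin{prop}\label{prop:local}
Fix an integer $r\ge2$ and a real number $0<y\le K$ with
\[
r>\cA(y)\qquad\text{and}\qquad r\ge\cG(y)+1 .
\]
If $y\in\{2,\dots,K-1\}$, assume that the second inequality is strict. Then $(r,K-y)$ is harmless.
\end{prop}

For $y=K$, the numbers $\cG(K)+1$ and $\sum_j\mu_j(\xi)$ are familiar as the convergence exponents of the singular integral in Tarry's problem, for complete and incomplete systems respectively \cite{ACK}. See \cite{HW} for related questions modulo an integer. The case of equality $r=\cG(y)+1$ is where Lemma \ref{lem:key} is needed again.

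Fix an embedding of $\overline\Q$ in $\overline\Q_\ell$. In this section $|\cdot|_\ell$ is the $\ell$-adic absolute value (the maximum norm on vectors), and $\Z_\ell$ has measure $1$. The set $\cR=\{v\in\Z_\ell:\ell\nmid vW(v)\}$ has measure $\gg1$, and indeed $1+O(1/\ell)$. A \textsf{disc of level $b\ge1$} is a set $B=v+\ell^b\Z_\ell\subset\cR$.

We shall use the following remark. Let $g_1,\dots,g_m\in\Z[T,1/W]$ be not all zero. Let $g$ be the monic polynomial whose zeros are their common zeros in $\cU$, with multiplicity. A B\'ezout identity in $\Q[T,1/(TW)]$ gives
\begin{equation}\label{eq:bezout}
\max_i|g_i(v)|_\ell\gg|g(v)|_\ell\qquad(v\in\cR),
\end{equation}
with implied constant $1$ for large $\ell$.

\subsection{Stationary phase}
Let $\psi$ be an additive character of $\Q_\ell$ with kernel $\Z_\ell$. Let $\chi$ be a character of $(\Z_\ell^\times)^K$ of conductor $\ell^m$, where $m\ge2$, and $m\ge3$ if $\ell=2$. Then
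\[
\chi(z)=\psi(\ell^{-m}c\cdot\log z)\quad\text{for }z\equiv1\bmod\ell\quad(\text{mod $4$ if }\ell=2)
\]
for some primitive vector $c\in\Z_\ell^K$, which we call a \textsf{parameter} of $\chi$. The parameters of $\chi$ fill a set of measure at least $\ell^{-K(m-1)}$, and each $c$ belongs to at most $\ell^K$ characters. For $u\in R_k(\ell)$ and a disc $B=v+\ell^b\Z_\ell$, put
\[
S_u(\chi)=\int_{u+\ell\Z_\ell}\chi(\bW(z))\,dz,\qquad
\tau_c(B)=\min_{j\ge1}\big(v_\ell(c\cdot\bL_j(v))+jb\big).
\]
Thus $\ell^{\tau_c(B)}$ is the content of the power series $\ell^bc\cdot\bL(v+\ell^bz)$. In particular it does not depend on the centre $v$. The next lemma follows the recursion of Hua and of Cochrane and Zheng \cite{CZ}.

\begin{lem}\label{lem:phase}
Given $m$ and $c$, there is a set $\mathcal B(c)$ of $O(m)$ discs $B$, of levels $b\le m$ and with $n:=\min\{m,\tau_c(B)\}\ge m-2$, such that every $\chi$ with parameter $c$ satisfies
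\[
S_u(\chi)\ll T_u(c):=\sum_{B\in\mathcal B(c),\ B\subset u+\ell\Z_\ell}\ell^{-b-(m-n)/2}.
\]
For large $\ell$ we have $T_u(c)=0$ unless $c\cdot\bL(u)\equiv0\pmod\ell$.
\end{lem}
\begin{proof}
Let $N_c=W\,(c\cdot\bL)$, a nonzero polynomial of degree less than $D$. Begin with the discs of level $1$, or of level $2$ if $\ell=2$. For large $\ell$, the shifts $z\mapsto z+\ell^{m-1}h$ show that $S_u(\chi)=0$ unless $N_c(u)\equiv0\pmod\ell$, and we discard the other discs. Since $N_c\not\equiv0\pmod\ell$ for large $\ell$, we start with $O(1)$ discs in all cases.

On a disc $B=v+\ell^b\Z_\ell$ with $\tau=\tau_c(B)$, we have
\[
\chi(\bW(v+\ell^bz))=\chi(\bW(v))\,\psi(\ell^{\tau-m}G(z)),
\]
where $G$ is the power series with $G(0)=0$ and $G'(z)=\ell^{b-\tau}c\cdot\bL(v+\ell^bz)$. The series $G'$ is a primitive polynomial of degree less than $D$ divided by $W(v+\ell^bz)$.

Suppose that $\tau\le m-2$, or $\tau\le m-3$ if $\ell=2$. The shift $z\mapsto z+\ell^{m-\tau-1}h$ multiplies the integrand by $\psi(hG'(z)/\ell)$. So the integral is unchanged if we replace $B$ by its subdiscs of level $b+1$ on which $G'\equiv0\pmod\ell$. Each of these lies at distance less than $\ell^{-b}$ from a root of $N_c$ in $\overline\Q_\ell$, and different discs of level $b+1$ give different roots. Hence repeating this step creates fewer than $D$ discs at each level. As $\tau_c(B)\ge b$, the process stops by level $m$. Let $\mathcal B(c)$ be the final set of discs.

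The integral over $B\in\mathcal B(c)$ is at most $\ell^{-b}$ in size. This suffices unless $\ell$ is large and $\tau=m-1$. In that case the coefficient of $z^{j-1}$ in $G'$ is divisible by $\ell^{j-D}$ for $j>D$. So $G$ is congruent modulo $\ell$ to a nonconstant polynomial of degree at most $D$, and Weil's bound for exponential sums saves the required $\ell^{1/2}$.
\end{proof}

\subsection{The parameters that are stationary on a disc}
Let $\Omega_j=\bL_1\wedge\dots\wedge\bL_j$, so that $\Omega_K$ is a constant multiple of the Wronskian. Call a residue or a disc \textsf{special} if $\Omega_K\equiv0\pmod\ell$ on it.

\begin{lem}\label{lem:measure}
Fix $0<y\le K$ and put $\kappa=\cA(y)-\cG(y)$. For $b\ge1$ and $n\ge0$,
\[
\sum_{B\text{ of level }b}\meas\{c\in\Z_\ell^K:\tau_c(B)\ge n\}\ll b\,\ell^{-yn+b\cG(y)+b\max\{1,\kappa\}}.
\]
If $\kappa<1$ and $\ell$ is large, the special discs contribute $\ll b\,\ell^{-yn+b\cG(y)+b-(1-\kappa)}$.
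\end{lem}
\begin{proof}
For any $v\in B$, the condition $\tau_c(B)\ge n$ gives $|c\cdot\bL_i(v)|_\ell\le\ell^{ib-n}$ for all $i$. Use these conditions for $i\le j$, and change variables by means of the largest $j\times j$ minor. This gives
\begin{equation}\label{eq:minor}
\meas\{c:\tau_c(B)\ge n\}\le\ell^{-jn+b\cG(j)}\,|\Omega_j(v)|_\ell^{-1}\qquad(0\le j\le K).
\end{equation}
The Wronskian of $j$ functions with distinct vanishing orders $o_1,\dots,o_j$ vanishes to order $\sum o_i-\binom j2$. So $\Omega_j$ vanishes at $\xi\in\cU$ to order $\cA_\xi(j)-\cG(j)$. This is zero outside the finite set $\Xi$ of zeros of $\Omega_K$ in $\cU$. By \eqref{eq:bezout},
\[
|\Omega_j(v)|_\ell\gg\prod_{\xi\in\Xi}|v-\xi|_\ell^{\cA_\xi(j)-\cG(j)}.
\]
A set $\{v\in\Z_\ell:|v-\xi|_\ell\le\varrho\}$ has measure at most $\varrho$. So we can choose $v\in B$ with $|v-\xi|_\ell\gg\ell^{-b}$ for every $\xi\in\Xi$. Distinct points of $\Xi$ are at distance $\gg1$, so $|v-\xi|_\ell\gg1$ for all but at most one $\xi$. Put $d_\xi(B)=\max\{|v-\xi|_\ell,\ell^{-b}\}$. A weighted geometric mean of \eqref{eq:minor} for $j=\lfloor y\rfloor$ and $j=\lceil y\rceil$ gives
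\[
\meas\{c:\tau_c(B)\ge n\}\ll\ell^{-yn+b\cG(y)}\Big(1+\sum_{\xi\in\Xi}d_\xi(B)^{-\kappa}\Big).
\]
The function $d_\xi$ takes $O(b)$ values, and takes the value $\varrho$ on at most $\varrho\ell^b$ discs. The first assertion follows. For large $\ell$, a special disc has $d_\xi(B)\le1/\ell$ for some $\xi$, because $\Q_\ell(\xi)$ is unramified. This gives the second assertion.
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}
Fix $w\in U_{\ell^e}^K$, and let $\mathcal F$ be the set of $\bu\in R_k(\ell)^r$ with $\Phi_r(\bu)\equiv w\pmod\ell$. By orthogonality, the quantity maximized in $\rho_r(\ell^e)$ equals
\[
(\meas\cR)^{-r}\sum_{\chi\bmod\ell^e}\overline\chi(w)\sum_{\bu\in\mathcal F}\prod_{j=1}^rS_{u_j}(\chi).
\]
The characters of conductor dividing $\ell$ contribute at most $\rho_r(\ell)$. Since $r\ge\cG(y)+1\ge2y$, Proposition \ref{prop:prime} bounds this by $\ell^{K-y}(1+O(\ell^{-\delta}))$. The characters of conductor $4$ contribute $O(1)$. For the other conductors $\ell^m$, Lemma \ref{lem:phase} bounds the contribution by a constant times
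\[
I_m=\ell^{Km}\int\sum_{\bu\in\mathcal F}\prod_{j=1}^rT_{u_j}(c)\,dc,
\]
the integral being over primitive $c$. So it suffices to prove
\begin{equation}\label{eq:goal}
I_m\ll m^{O(1)}\ell^{(K-y)m-\delta}.
\end{equation}
Let $T=\sum_uT_u$, a sum of $O(m)$ terms. With $m-2\le n\le m$ and $1\le b\le m$,
\begin{equation}\label{eq:moment}
\ell^{Km}\int T^r\,dc\ll m^{r-1}\sum_{n,b}\ell^{Km-rb-r(m-n)/2}\sum_{B\text{ of level }b}\meas\{c:\tau_c(B)\ge n\}.
\end{equation}
We have $yn+r(m-n)/2\ge ym$. So by Lemma \ref{lem:measure}, the right side is
\[
\ll m^{O(1)}\ell^{(K-y)m}\,\ell^{-(r-\max\{\cA(y),\,\cG(y)+1\})}.
\]
This proves \eqref{eq:goal} if $r>\cG(y)+1$ or if $\ell$ is bounded.

Assume from now on that $r=\cG(y)+1$ and that $\ell$ is large. Then $y\ge1$ and $\kappa<1$. If $K=1$, then $A=1$, so $\bL$ has no zero in $R_k(\ell)$ and $T=0$. Let $K\ge2$, and put $h=\min\{\lfloor y\rfloor,K-1\}$. Then $h\le y\le h+1$. By our hypothesis, $y=h$ only if $h=1$, and $y=h+1$ only if $y=K$.

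Write $\bar c$ for $c$ modulo $\ell$. Call $u\in R_k(\ell)$ \textsf{typical} for $\bar c$ if it is not special and $c\cdot\bL_i(u)\equiv0\pmod\ell$ for all $i\le h$. Let $\Sigma$ be the set of $(\bu,\bar c)$ with $\bu\in\mathcal F$, $\bar c\ne0$ and every $u_j$ typical. The part of the complex variety $\Sigma_h$ on which $\Omega_K(u_1)\neq0$ has dimension at most $K-h$, for every point of $\TT$. This is Lemma \ref{lem:key} where $\bu$ varies, and linear algebra where $\bu$ is constant. Hence
\begin{equation}\label{eq:Sigma}
\#\Sigma\ll\ell^{K-h}.
\end{equation}
Call $(u,\bar c)$ \textsf{marked} if $u$ is not typical for $\bar c$, or if $u=u_1$ for some $(\bu,\bar c)\in\Sigma$. Let $T^*(c)$ be the sum of $T_u(c)$ over the marked $u$. For each $c$, every $\bu\in\mathcal F$ has a marked coordinate. So
\[
I_m\le r\ell^{Km}\int T^*T^{r-1}\,dc .
\]
By H\"older's inequality, it is enough to save $\ell^{\delta}$ in \eqref{eq:moment} with $T^*$ in place of $T$. That is, we must show that the innermost sum in \eqref{eq:moment} becomes
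\begin{equation}\label{eq:save}
\ll b\,\ell^{-yn+br-\delta}
\end{equation}
when restricted to primitive $c$ and to discs $B\subset u+\ell\Z_\ell$ with $(u,\bar c)$ marked and $c\cdot\bL(u)\equiv0\pmod\ell$. Put $z=n-(h+1)b$, so that
\begin{equation}\label{eq:z}
b-hn+b\cG(h)=-yn+br+(y-h)z.
\end{equation}

\textit{Case 1: $u$ is special.} Here \eqref{eq:save} is the second assertion of Lemma \ref{lem:measure}.

\textit{Case 2: $u$ is neither special nor typical.} Then $c\cdot\bL_i(u)$ is a unit for some $2\le i\le h$. So $h\ge2$, whence $y>h$. Also $n\le\tau_c(B)\le hb$, whence $z\le-1$. Apply \eqref{eq:minor} with $j=h$ to each of the at most $\ell^b$ discs, noting that $|\Omega_h(v)|_\ell=1$. By \eqref{eq:z} we get \eqref{eq:save} with $\delta=y-h$.

\textit{Case 3: $(u,\bar c)$ comes from $\Sigma$.} For $v\in B$, the forms $c\cdot\bL_i(v)$, $1\le i\le K$, are coordinates on $\Z_\ell^K$. So the $c\equiv\bar c$ with $\tau_c(B)\ge n$ have measure at most
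\[
\prod_{i=1}^K\ell^{-\max\{1,\,n-ib\}}\le\ell^{-hn+b\cG(h)-\max\{1,z\}-(K-h-1)}.
\]
There are $O(\ell^{K-h})$ pairs $(u,\bar c)$ by \eqref{eq:Sigma}, and $\ell^{b-1}$ discs for each. By \eqref{eq:z}, the total is
\[
\ll\ell^{-yn+br}\,\ell^{(y-h)z-\max\{1,z\}}.
\]
If $y<h+1$, the last exponent is at most $-(h+1-y)$. If $y=h+1=K$, we may assume $z\le0$, since otherwise all $K$ coordinates of $c$ would be divisible by $\ell$. The exponent is then at most $-1$. This proves \eqref{eq:save}, and with it the proposition. \qed

\subsection{A single variable}
\begin{lem}\label{lem:one}
We have $\rho_1(\ell^e)\ll\ell^{e(K-1/\mu)}$, so that $(1,s)$ is harmless for $s>K-1/\mu$. If $\mu\ge2$ and there is no twin, then $(1,K-1/\mu)$ is also harmless.
\end{lem}
\begin{proof}
The set $\{z\in\overline\Q_\ell:|W_i(z)-w_i|_\ell\le\ell^{-e}\}$ is a union of balls centred at the roots of $W_i-w_i$. Its intersection over $i$ is therefore a union of $O(1)$ balls. If one of these has radius $\varrho$ and contains $v\in\cR$, then Cauchy's inequalities give
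\begin{equation}\label{eq:cauchy}
|W_i^{(j)}(v)/j!|_\ell\,\varrho^j\le\ell^{-e}\qquad(1\le i\le K,\ j\ge1).
\end{equation}
The $W_i^{(j)}$ with $1\le j\le\mu$ have no common zero in $\cU$. By \eqref{eq:bezout}, $\varrho\ll\ell^{-e/\mu}$. The ball meets $\Z_\ell$ in measure at most $\varrho$, which gives the first assertion.

For the second, let $\ell$ be large. If $v$ is not congruent to any of the finitely many $\xi$ with $\mu_1(\xi)=\mu$, the same argument gives $\varrho\le\ell^{-e/(\mu-1)}$. Otherwise $v$ is congruent to such a $\xi$, and since there is no twin, $w$ determines $\xi$. For some $i$ we then have $|W_i'(v)|_\ell=|v-\xi|_\ell^{\mu-1}$. The $v$ with $|v-\xi|_\ell\le\ell^{-e/\mu}$ have measure at most $\ell^{-e/\mu}$. The others have $|v-\xi|_\ell\ge\ell^{-(e-1)/\mu}$, and for them \eqref{eq:cauchy} with $j=1$ gives $\varrho\le\ell^{-e/\mu-1/2}$. So the solutions have total measure at most $\ell^{-e/\mu}(1+O(\ell^{-\delta}))$.
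\end{proof}

\section{Equidistribution: The positive assertions of Theorems \ref{thm:main} to \ref{thm:unres}}
\begin{lem}\label{lem:pairs}
Let $r\ge1$ and $t\ge0$ be integers.
\begin{enumerate}
\item[\textbf{(a)}] If $kr+(k+1)t>\max\{kA,k+(k+1)t_1\}$, then $(r,t/k)$ is harmless.
\item[\textbf{(b)}] If $kr+(k+1)t>k(Kk+K-k)$, then $(r,t/k)$ is harmless at primes.
\item[\textbf{(c)}] The pair $(r,t)$ is harmless if $r+2t>A$, and harmless at primes if $r+2t\ge2K$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (a) and (b) involve only the polynomials $W_i$ and the integer $k$. Taking this integer to be $1$ gives (c), because then $t_1=K-1$ and $A\ge2K-1$.

Put $y=K-t/k\in\frac1k\Z$. We may assume $y>0$. Since $t_1\ge k(K-1)$ and $k(Kk+K-k)=k+(k+1)k(K-1)$, both hypotheses imply
\begin{equation}\label{eq:c1}
r\ge1+(k+1)(y-1)+1/k.
\end{equation}

\textit{Proof of (b).} If $r=1$ then $y<1$, and we use $\rho_1(\ell)\ll\ell^{K-1}$. If $r\ge2$, then $r\ge2y$. This is clear for $y\le1$, and follows from \eqref{eq:c1} when $y-1\ge1/k$. Now apply Proposition \ref{prop:prime}.

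\textit{Proof of (a).} The hypothesis gives
\begin{equation}\label{eq:c2}
r\ge A-(k+1)(K-y)+1/k,
\end{equation}
and also $t+r-1\ge t_1+1$. By the definition of $t_1$, the latter yields
\begin{equation}\label{eq:c3}
r\ge1+k(y-1/\mu),
\end{equation}
with equality only if there is no twin and $1<\mu<k$. For $r=1$ we conclude by Lemma \ref{lem:one}. For $r\ge2$ we check the hypotheses of Proposition \ref{prop:local}.

Let $\xi\in\cU$ and $j=\lceil y\rceil$. If $\mu_j(\xi)>k$, then $\cA_\xi(y)\le A-(k+1)(K-y)<r$. If $y\le1/\mu$, then $\cA_\xi(y)\le1<r$. In the remaining case,
\[
\cA_\xi(y)\le1+k(y-1/\mu)\le r.
\]
When $1<\mu<k$ the first inequality is strict, since the slope of $\cA_\xi$ just to the right of $1/\mu$ is at most $\mu$. Otherwise the second is strict, by \eqref{eq:c3}. Hence $r>\cA(y)$.

It remains to compare $r$ with $\cG(y)+1$, and we may assume $y>1$. Put $H(y)=\cG(y)-(k+1)y$ and $H^*=\max\{H(1),H(K)\}$. By \eqref{eq:c1} and \eqref{eq:c2},
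\[
r-\cG(y)\ge H^*-H(y)+1/k.
\]
On the integers, $H$ is integer-valued and strictly convex.
\begin{itemize}
\item If $2\le y\le K-1$, then $H(y)\le H^*-1$, so $r>\cG(y)+1$.
\item If $y=K$, then $r-\cG(y)$ is a positive integer.
\item If $1<y<2$, then $H(1)-H(y)=(k-1)(y-1)\ge1-1/k$.
\item If $2\le K-1<y<K$ and $K\ge2k$, then $H(K)-H(y)=(K-k-1)(K-y)\ge1-1/k$.
\item If $2\le K-1<y<K$ and $K<2k$, then $H(1)-H(K)=(K-1)(2k-K)/2\ge1$, so $H(y)\le H^*-1$.
\end{itemize}
In every case Proposition \ref{prop:local} applies.
\end{proof}

Call a set of inputs \textsf{tame} if, for each fixed $r$, its members $n\le x$ with $r(n)=r$ contribute $o(\cN/\phi(q)^K)$ to each class $(a_i)$, uniformly. Consider two tame sets that both contain every $n$ with $r(n)$ above some fixed bound. Their counts in each class then differ by $o(\cN/\phi(q)^K)$.

Let $(f(n),q)=1$ and $r(n)=r$. A prime $p>q$ with $p^v\parallel n$ and $v>k$ has $v\le(k+1)(v-k)$. So $P_R(n)>q$ implies $kr+(k+1)t(n)\ge R$. Similarly, $P_R(n_k)>q$ implies $t(n)\ge kt$, where $t\ge0$ is the least integer with $r+2t\ge R$.

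By Lemmas \ref{lem:anatomy} and \ref{lem:pairs}, the sets of inputs in the positive assertions of Theorems \ref{thm:main}, \ref{thm:k} and \ref{thm:sqfree}(a) are therefore tame. So is the set $\{P_{KD+1}(n_k)>q\}$, because $KD\ge A$. These assertions now follow from Theorem S.

For Theorem \ref{thm:sqfree}(b), the only further pairs are $(r,t)=(2j+1,K-1-j)$ with $0\le j<K$. By Lemma \ref{lem:dim} the fibres of $\Phi_r$ have dimension at most $j$. The hypothesis and Lang--Weil give $\rho_r(\ell)\le\ell^t(1+O(\ell^{-1/2}))$, so these pairs are harmless at primes.

In the range of Theorem \ref{thm:unres}, Lemma \ref{lem:one} gives
\[
\rho_r(q)\le\rho_1(q)\ll q^{(1+\epsilon)(K-1/\mu)}\le(\log x)^{(1-\epsilon^2)\alpha(q)}.
\]
By \eqref{eq:anatomy} and \eqref{eq:N}, the set of all inputs is tame, and \eqref{eq:wud} follows. \qed

\section{Optimality: Completing the proofs}
Assume (H) throughout this section. Replacing $q_0$ by its radical, we may take it to be squarefree.

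If $q'$ has only large prime factors, then $q_0q'\in\cQ$. Indeed, suppose that $\chi$ is trivial on $\bW(R_k(q_0q'))$. Its component at each $\ell^e\parallel q'$ is constant on $\bW(R_k(\ell^e))$. By \eqref{eq:weil} and the last assertion of Lemma \ref{lem:phase}, that component is trivial. Then (H) shows that $\chi$ is trivial.

Call $(r,s)$ \textsf{harmful at level $e$} if $\rho_r(\ell^e)\ge\frac32\ell^{es}$ for all large primes $\ell$ that split completely in some fixed number field. The next lemma adapts the constructions of \cite[\S\S8.1, 11.1]{SR}.

\begin{lem}\label{lem:fail}
Let $r\ge1$ and $t\ge0$ be integers.
\begin{enumerate}
\item[\textbf{(a)}] If $(r,t/k)$ is harmful at level $e$ and all $f_i(p^{k+1})=1$, then $\E_{kr+(k+1)t}$ fails.
\item[\textbf{(b)}] If $(r,t)$ is harmful at level $e$ and all $f_i(p^{2k})=1$, then $\E'_{r+2t}$ fails.
\end{enumerate}
For $t=0$ no condition on the higher prime powers is needed. For $e=1$ the failure occurs with squarefree moduli.
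\end{lem}
\begin{proof}
Let $(r,s)$ be the harmful pair. Fix a large $\ell_0$, put $Y=M\log_2x$ for a constant $M$, and take
\[
q=q_0\prod_{\ell_0<\ell\le\sqrt Y}\ell\prod_{\sqrt Y<\ell\le Y,\ \ell\text{ split}}\ell^e .
\]
This modulus is permissible if $K_0\ge2eM$. Since $\beta=1$ and $D\ge2$, the polynomial $W$ has an irreducible factor other than $T$. The prime ideal theorem gives
\[
\alpha(q)\le\frac{C_1}{\log Y},\qquad \rho_r(q)\ge q^s\exp\Big(\frac{C_2Y}{\log Y}\Big)
\]
for large $x$, with $C_1,C_2>0$ independent of $M$. Choose $M$ with $C_2M\ge C_1+2$.

Let $(a_i)$ attain the maximum in $\rho_r(q)$, and let $x^{1/2k}\le X\le x^{1/k}$. Take primes $P_j\in(x^{\epsilon_j},x^{2\epsilon_j}]$ for $2\le j\le r$, where $\epsilon_j=4^{-j}/k$, and then $P_1$ with $X/2<P_1\cdots P_r\le X$. By the Siegel--Walfisz theorem and \eqref{eq:N}, the number of such products with $\Phi_r(P_1,\dots,P_r)\equiv(a_i)\pmod q$ is
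\[
\gg\frac{\rho_r(q)\alpha(q)^r}{\phi(q)^K}\cdot\frac X{\log x}
\gg q^s\,\frac X{x^{1/k}}\cdot\frac{\cN}{\phi(q)^K}\exp\Big(\frac{\log_2x}{\log_3x}\Big).
\]
Let $h$ run over the products of $t$ distinct primes in $(q,2q]$. Take $n=h^v(P_1\cdots P_r)^k$ and $X=x^{1/k}h^{-v/k}$, with $v=k+1$ in (a) and $v=2k$ in (b). These $n$ are counted on the left side of the assertion in question. In both cases $\sum_hh^{-v/k}\gg q^{-s}(\log q)^{-t}$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:harm1}
The pair $(1,s)$ is harmful at level $\mu$ if $s<K-1/\mu$, or if $s=K-1/\mu$ and there is a twin.
\end{lem}
\begin{proof}
Choose an algebraic $\xi\in\cU$ with $\mu_1(\xi)=\mu$. For large split $\ell$ we have $\xi\in\cR$, and every $v\equiv\xi\pmod\ell$ has $\bW(v)\equiv\bW(\xi)\pmod{\ell^\mu}$. Hence
\begin{equation}\label{eq:low1}
\rho_1(\ell^\mu)\ge(1-o(1))\ell^{\mu(K-1/\mu)}.
\end{equation}
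A twin may be taken to be algebraic, by the Nullstellensatz, and it doubles this bound.
\end{proof}

\begin{lem}\label{lem:harmA}
The pair $(A,0)$ is harmful at some level.
\end{lem}
\begin{proof}
If $A=1$, then $K=\mu=1$. There is a twin because $D\ge2$, so Lemma \ref{lem:harm1} applies. Let $A\ge2$, so that $A>K$. Choose an algebraic $\xi\in\cU$ for which the $\mu_i=\mu_i(\xi)$ have sum $A$. Consider
\[
V=\{\mathbf y\in\CC^A:\ y_1^{\mu_i}+\dots+y_A^{\mu_i}=0\ \text{ for }1\le i\le K\}.
\]
We claim that $V$ has a nonzero point at which the Jacobian has rank $K$. Where the rank drops, all the $y_j$ are roots of one nonzero polynomial $\sum c_iY^{\mu_i-1}$. So that locus has dimension at most $K-1$. Since $\dim V\ge A-K$, the claim follows if $A\ge2K$. The only other case is $K=2$ with $(\mu_1,\mu_2)=(1,2)$, and there the three cube roots of unity give such a point. By Lang--Weil, $V$ has at least $(1-o(1))\ell^{A-K}$ such points over $\F_\ell$, when $\ell$ splits completely in a suitable number field containing $\xi$.

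Choose a basis $c_1,\dots,c_K$ of $\Q(\xi)^K$ such that
\[
g_i(z):=c_i\cdot\log\big(\bW(\xi+z)/\bW(\xi)\big)=z^{\mu_i}+\text{higher terms}.
\]
For large split $\ell$ it is a basis of $\Z_\ell^K$. Put $e=2\mu_K+1$, let $b\in\{1,2\}$, and set $v_j=\xi+\ell^by_j$. The congruence $\Phi_A(\mathbf v)\equiv\bW(\xi)^A\pmod{\ell^e}$ is equivalent to
\[
\ell^{-b\mu_i}\sum_{j=1}^Ag_i(\ell^by_j)\equiv0\pmod{\ell^{e-b\mu_i}}\qquad(1\le i\le K).
\]
The left sides are convergent power series over $\Z_\ell$ which reduce modulo $\ell$ to the equations of $V$. By Hensel's lemma, the solutions $\mathbf v$ for which $\mathbf y$ reduces to one of the points above have measure at least
\[
(1-o(1))\,\ell^{A-K}\cdot\ell^{-(b+1)A}\prod_{i=1}^K\ell^{-(e-b\mu_i-1)}=(1-o(1))\ell^{-Ke}.
\]
Since $\mathbf y\not\equiv0\pmod\ell$, the solutions for $b=1$ and for $b=2$ are disjoint. Hence $\rho_A(\ell^e)\ge2-o(1)$.
\end{proof}

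\subsection*{Completing the proofs of Theorems \ref{thm:main} and \ref{thm:k}}
Apply Lemma \ref{lem:fail} to the pair $(A,0)$, using Lemma \ref{lem:harmA}, and to the pair $(1,t_0/k)$, using Lemma \ref{lem:harm1}. Here $t_0\ge0$, since there is a twin when $K=\mu=1$. \qed

\subsection*{Completing the proof of Theorem \ref{thm:sqfree}}
We use Lemma \ref{lem:fail} with $e=1$. The symmetry $\Phi_2(u,v)=\Phi_2(v,u)$ shows that $(2,K-2)$ is harmful for $K\ge2$. So $\E'_{2K-2}$ can fail.

Suppose that a fibre of $\Phi_{2j+1}$ on $\cU^{2j+1}$ has two components of dimension $j$. By constructibility we may take it over an algebraic point. Lang--Weil then shows that $(2j+1,K-1-j)$ is harmful, so $\E'_{2K-1}$ can fail. If $\bW$ is not injective, this applies with $j=0$, and Lemma \ref{lem:fail}(a) with $r=1$, $t=k(K-1)$ gives the last assertion. \qed

\subsection*{Completing the proof of Theorem \ref{thm:unres}}
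Take $q=q_0\ell^\mu$ with $\ell$ split, so that $\alpha(q)\to\alpha(q_0)$ as $\ell\to\infty$. Choose $\ell$ so that $q^{K-1/\mu}\asymp(\log x)^{(1+\epsilon/2)\alpha(q_0)}$. By \eqref{eq:low1} and the Siegel--Walfisz theorem, the inputs $P^k$ contribute $\gg q^{K-1/\mu}x^{1/k}/(\phi(q)^K\log x)$ to some class. By \eqref{eq:N}, this is not $O(\cN/\phi(q)^K)$. \qed

\subsection*{Proof of Corollary \ref{cor:phisigma}}
Here $\beta=1$, and $\cQ=\{q:(q,6)=1\}$ by \cite{N81}. So the first assertion is a case of Theorem \ref{thm:main}. For the second, the triples
\[
(u_1,u_2,u_3)=\Big(u,\ \frac{u-3}{u+1},\ \frac{u+3}{1-u}\Big)
\]
satisfy $\prod(u_j-1)=8$ and $\prod(u_j+1)=-8$. Exchanging $u_2$ and $u_3$ gives a second curve in the same fibre. Thus $(3,0)$ is harmful at level $1$, and Lemma \ref{lem:fail} applies with $t=0$. \qed

\section{Concluding remarks}
We leave two points open. The first is the exact value in Theorem \ref{thm:k} when $k\ge2$, there is no twin, $\mu\in\{1,k\}$ and $kA<k+(k+1)t_1$. In this case our upper and lower bounds differ by at most $k+1$. We expect the answer to involve finer invariants, such as the order of contact between the curves $\bW$ and $w/\bW$.

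The second is optimality when $\beta>1$. Our positive results cover this case, but there are then fewer permissible moduli, and a smaller $R$ may suffice for them.

\begin{thebibliography}{99}
\bibitem{ACK} G. I. Arkhipov, V. N. Chubarikov and A. A. Karatsuba, \emph{Trigonometric sums in number theory and analysis}, de Gruyter, Berlin, 2004.
\bibitem{CGH} R. Cluckers, I. Glazer and Y. I. Hendel, \emph{A number theoretic characterization of $E$-smooth and (FRS) morphisms: estimates on the number of $\Z/p^k\Z$-points}, arXiv:2103.00282.
\bibitem{CZ} T. Cochrane and Z. Zheng, \emph{Pure and mixed exponential sums}, Acta Arith. \textbf{91} (1999).
\bibitem{Eh} A. Ehrenfeucht, \emph{A criterion for the absolute irreducibility of polynomials} (Polish), Prace Mat. \textbf{2} (1956).
\bibitem{GH} I. Glazer and Y. I. Hendel, \emph{On singularity properties of convolutions of algebraic morphisms -- the general case}, arXiv:1811.09838.
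\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).
\bibitem{HW} J. Hickman and J. Wright, \emph{The Fourier restriction and Kakeya problems over rings of integers modulo $N$}, arXiv:1801.03176.
\bibitem{LW} S. Lang and A. Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. \textbf{76} (1954).
\bibitem{LPR} N. Lebowitz-Lockard, P. Pollack and A. Singha Roy, \emph{Distribution mod $p$ of Euler's totient and the sum of proper divisors}, arXiv:2105.12850.
\bibitem{N67} W. Narkiewicz, \emph{On distribution of values of multiplicative functions in residue classes}, Acta Arith. \textbf{12} (1967).
\bibitem{N81} W. Narkiewicz, \emph{Euler's function and the sum of divisors}, J. Reine Angew. Math. \textbf{323} (1981).
\bibitem{N82} W. Narkiewicz, \emph{On a kind of uniform distribution for systems of multiplicative functions}, Litovsk. Mat. Sb. \textbf{22} (1982).
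\bibitem{PSR22} P. Pollack and A. Singha Roy, \emph{Joint distribution in residue classes of polynomial-like multiplicative functions}, arXiv:2105.12854.
\bibitem{PSR23} P. Pollack and A. Singha Roy, \emph{Distribution in coprime residue classes of polynomially-defined multiplicative functions}, arXiv:2303.14600.
\bibitem{SR} A. Singha Roy, \emph{Joint distribution in residue classes of families of polynomially-defined multiplicative functions}, arXiv:2401.00358.
\bibitem{SRadd} A. Singha Roy, \emph{Joint distribution in residue classes of families of polynomially-defined additive functions}, arXiv:2401.00892.
\bibitem{Wan} D. Wan, \emph{Generators and irreducible polynomials over finite fields}, Math. Comp. \textbf{66} (1997).
\end{thebibliography}
\end{document}
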